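# A short construction of Becker's realization functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker proved that, for a cofibrantly generated hereditary abelian model structure $\mathcal M$ on a Grothendieck category $\mathcal A$, the localization $\mathcal A\to\mathrm{Ho}(\mathcal M)$ extends to a triangulated functor on the unbounded derived category. We give a short proof by an explicit formula: resolve a complex on the left and on the right, form the cone of the map between the resolutions, and take the cokernel of one differential. The proof uses no model structures on complexes and does not need cofibrant generation. We also show that the result is Becker's functor, and that it is the stabilization functor of a recollement.

## 1. Introduction

Let $\mathcal A$ be a Grothendieck category. By Hovey's correspondence [Ho], an abelian model structure on $\mathcal A$ is a triple $\mathcal M=(\mathcal C,\mathcal W,\mathcal F)$ in which $\mathcal W$ is thick and

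$$(\mathcal P,\mathcal F),\qquad(\mathcal C,\mathcal J),\qquad\text{where }\ \mathcal P=\mathcal C\cap\mathcal W,\quad \mathcal J=\mathcal W\cap\mathcal F,$$

are complete cotorsion pairs. It is *hereditary* if both pairs are orthogonal for all $\mathrm{Ext}^n$ with $n\ge1$. Let $\gamma\colon\mathcal A\to\mathrm{Ho}(\mathcal M)$ be the localization.

**Theorem.** *For every hereditary abelian model structure $\mathcal M$ on a Grothendieck category $\mathcal A$, there is a triangulated functor*

$$\mathrm{real}\colon D(\mathcal A)\longrightarrow\mathrm{Ho}(\mathcal M)$$

*whose restriction to $\mathcal A$ is naturally isomorphic to $\gamma$.*

### Previous work

Becker [Be, Theorem C] proved this for cofibrantly generated $\mathcal M$. His is the only proof I know in that generality. He constructs ten cotorsion pairs on $\mathrm{Ch}(\mathcal A)$, using work of Gillespie [G1] and Šťovíček's deconstructibility theorems [Št]. From these he obtains ten model structures, arranged in two "butterflies". He proves that four are Quillen equivalent to $\mathcal M$ and that four model $D(\mathcal A)$. He then computes the stabilization functor of the resulting recollement.

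The prototype is Krause's stabilization functor [Kr], which Chen and Wang [CW] describe as a mapping cone. Splicing a left and a right resolution goes back to Tate cohomology and to Buchweitz [Bu]. Gillespie [G2] studies such splices for single objects of a hereditary abelian model category.

### What is new

The simplification is to allow complexes with *arbitrary terms in $\mathcal W$*. On the acyclic ones, the cokernel of a differential is already a triangulated functor to $\mathrm{Ho}(\mathcal M)$. Since $\mathcal W$ contains both $\mathcal P$ and the injectives, this functor applies directly to the cone of a map from a $\mathcal P$-resolution to an injective resolution. No lifting of $\mathcal M$ to complexes is needed.

**Section 2 is the complete proof of the Theorem.** It uses nothing from [Be]. Two independent supplements follow.

* Section 3 identifies $\mathrm{real}$ with both of Becker's functors. This gives his Theorem C as worded. It also gives the natural isomorphism between his two functors that is left open at the end of [Be].
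* Section 4 shows directly that $\mathrm{real}$ is the stabilization functor of a recollement of $\mathrm{Ho}(\mathcal M)$ and $D(\mathcal A)$, again without cofibrant generation.

The auxiliary model structures of [Be, Theorems A and B] are bypassed, and I do not reconstruct them.

### Notation and standard facts

Complexes are cohomologically graded, and $\mathrm{Hom}^\bullet$ is the total Hom complex. For a class $\mathcal X$ of objects, $\widetilde{\mathcal X}$ is the class of acyclic complexes whose cycle objects lie in $\mathcal X$. We write $K(\mathcal W)$ for the homotopy category of complexes with terms in $\mathcal W$. The subscript "ac" denotes the full subcategory of acyclic complexes.

We use three standard facts.

**(S1)** The functor $\gamma$ is additive, and $\gamma A=0$ if and only if $A\in\mathcal W$. Each exact sequence $0\to A\to B\to C\to0$ gives a distinguished triangle
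$$\gamma A\to\gamma B\to\gamma C\xrightarrow{\ \delta\ }\Sigma\gamma A,$$
naturally in the sequence. This is the usual triangulation of $\mathrm{Ho}(\mathcal M)$, and it exists for every abelian model structure [NP, §6].

**(S2)** Every complex $X$ over a Grothendieck category has a quasi-isomorphism $X\to iX$, where $iX$ has injective terms and is K-injective [SP, Tag 079P]. K-injective means that $\mathrm{Hom}^\bullet(E,iX)$ is acyclic for every acyclic $E$. Bounded below complexes of injectives are K-injective.

**(S3)** An adjoint of a triangulated functor is triangulated [Ne, Lemma 5.3.6]. If $\mathsf R\subset K(\mathcal A)$ is a full triangulated subcategory and every complex receives a quasi-isomorphism from an object of $\mathsf R$, then $\mathsf R/\mathsf R_{\rm ac}\to D(\mathcal A)$ is a triangle equivalence [KS, Proposition 10.2.7].

Neither (S2) nor (S3) involves $\mathcal M$.

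## 2. Proof of the Theorem

For a complex $X$, put $qX=\operatorname{coker}(X^{-1}\to X^0)$.

**Lemma 1.** *The functor $\gamma q$ induces a functor $c\colon K(\mathcal W)\to\mathrm{Ho}(\mathcal M)$ whose restriction to $K_{\rm ac}(\mathcal W)$ is triangulated.*

*Proof.* If $f=dh+hd\colon X\to Y$, then $qf$ factors through $X^1\in\mathcal W$, so $\gamma qf=0$. Thus $c$ is well defined.

On acyclic complexes the right exact functor $q$ agrees with the left exact functor $Z^1$, so it is exact. For $E\in K_{\rm ac}(\mathcal W)$, apply $q$ and (S1) to

$$0\to E\to\operatorname{cone}(1_E)\to E[1]\to0.\tag{1}$$

Since $c$ kills the contractible middle term, we get a natural isomorphism $\delta_E\colon c(E[1])\to\Sigma cE$.

Up to isomorphism, every distinguished triangle $E\to E'\to E''\xrightarrow{w}E[1]$ in $K_{\rm ac}(\mathcal W)$ comes from a degreewise split sequence $0\to E\to E'\to E''\to0$, together with a morphism from that sequence to (1) whose outer components are $1_E$ and $w$ [Ha, I.2–I.3]. Apply $q$ and (S1) to this sequence. By naturality, its connecting map is $\delta_E\circ c(w)$. Hence $c$ preserves distinguished triangles. ∎

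Let $\mathsf R\subset K(\mathcal W)$ consist of the complexes $P$ with terms in $\mathcal P$ such that $\mathrm{Hom}^\bullet(P,E)$ is acyclic for all $E\in\widetilde{\mathcal F}$. It is closed under shifts and cones.

This is Gillespie's class of dg-$\mathcal P$ complexes. The next lemma is familiar from [Sp] and [G1, §3]. We prove directly the two properties that we need.

**Lemma 2.**

(a) *Every complex $X$ has a quasi-isomorphism $\pi\colon pX\to X$ with $pX\in\mathsf R$, functorial for chain maps. If $X$ is concentrated in degrees $\le0$, so is $pX$.*

(b) *Every acyclic $P\in\mathsf R$ has all its cycle objects in $\mathcal P$.*

*Proof.* (a) The class $\mathcal P={}^\perp\mathcal F$ is closed under coproducts. It contains a generator $G$, since every object is a quotient of an object of $\mathcal P$. For $Y\in\mathcal A$, put
$$UY=\bigoplus_{0\ne f\colon G\to Y}G.$$
This is a functor: a map $g$ sends the summand indexed by $f$ identically to the summand indexed by $gf$, or to zero if $gf=0$. There is a natural epimorphism $UY\to Y$, and $U0=0$.

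We now kill cohomology repeatedly. Put $X_0=X$. Given $X_k$, let $Q_k$ be the complex with terms $U(Z^nX_k)$ and zero differential, and put
$$X_{k+1}=\operatorname{cone}(Q_k\to X_k).$$
The inclusion $X_k\to X_{k+1}$ is zero on cohomology. Filtered colimits are exact, so $X_\infty=\varinjlim X_k$ is acyclic.

As a graded object, $X_\infty=X\oplus\bigoplus_kQ_k[1]$. Hence $X_\infty$ is the cone of a chain map
$$\pi\colon pX:=(X_\infty/X)[-1]\longrightarrow X,$$
and $\pi$ is a quasi-isomorphism. The construction is functorial and preserves concentration in degrees $\le0$. The terms of $pX$ lie in $\mathcal P$.

Let $E\in\widetilde{\mathcal F}$. Each $\mathrm{Hom}(Q_k^n,E)$ is acyclic because $\mathrm{Ext}^1(\mathcal P,\mathcal F)=0$. So each $\mathrm{Hom}^\bullet(Q_k,E)$ is acyclic. The subcomplexes $(X_k/X)[-1]$ form an exhaustive, degreewise split filtration of $pX$ with quotients $Q_k$. Therefore $\mathrm{Hom}^\bullet(pX,E)$ is the limit of a tower of surjections between acyclic complexes of abelian groups, and is acyclic. Thus $pX\in\mathsf R$.

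(b) Let $F\in\mathcal F$, and let $F\to I$ be an injective resolution. By heredity, its cone lies in $\widetilde{\mathcal F}$. So $\mathrm{Hom}^\bullet(P,F)\to\mathrm{Hom}^\bullet(P,I)$ is a quasi-isomorphism. The target is acyclic because $P$ is acyclic.

Thus $\mathrm{Hom}^\bullet(P,F)$ is acyclic, which says that every map $Z^nP\to F$ extends to $P^n$. The exact sequence

$$\mathrm{Hom}(P^n,F)\to\mathrm{Hom}(Z^nP,F)\to\mathrm{Ext}^1(Z^{n+1}P,F)\to\mathrm{Ext}^1(P^n,F)=0$$

now gives $Z^{n+1}P\in{}^\perp\mathcal F=\mathcal P$. ∎

**Proof of the Theorem.** For $X\in K(\mathcal W)$, put
$$aX=\operatorname{cone}(X\to iX)[-1],$$
and let $\varepsilon\colon aX\to X$ be the projection. Injectives lie in $\mathcal C^\perp\subset\mathcal W$, so $aX\in K_{\rm ac}(\mathcal W)$.

Since $iX$ is K-injective, $\varepsilon$ induces a bijection $\mathrm{Hom}_K(E,aX)\to\mathrm{Hom}_K(E,X)$ for every acyclic $E$. Hence $a$ is right adjoint to the inclusion $K_{\rm ac}(\mathcal W)\subset K(\mathcal W)$, with counit $\varepsilon$. By (S3) and Lemma 1, the functor
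$$ca\colon\mathsf R\longrightarrow\mathrm{Ho}(\mathcal M)$$
is triangulated.

If $P\in\mathsf R$ is acyclic, then $caP\cong cP\cong\gamma Z^1P=0$ by Lemma 2(b). So $ca$ factors through $\mathsf R/\mathsf R_{\rm ac}$, which is equivalent to $D(\mathcal A)$ by Lemma 2(a) and (S3). This defines the triangulated functor $\mathrm{real}$. Explicitly,

$$\boxed{\ \mathrm{real}(X)\cong\gamma\,q\big(\operatorname{cone}(pX\to iX)[-1]\big).\ }$$

For $A\in\mathcal A$, we have maps, all natural in $A$,

$$\mathrm{real}(A)\xleftarrow{\ \sim\ }\mathrm{real}(pA)\cong c(a\,pA)\xrightarrow{\ c\varepsilon\ }c(pA)\xrightarrow{\ \gamma q\pi\ }\gamma A .$$

The last map is invertible because $pA$ is a resolution of $A$ in degrees $\le0$.

To see that $c\varepsilon$ is invertible, we may use any K-injective resolution of $pA$ with injective terms, by uniqueness of adjoints. Take $pA\to A\to I$, where $I$ is an injective resolution in degrees $\ge0$. Then $(a\,pA)^n=(pA)^n\oplus I^{n-1}$. So $\varepsilon$ is the identity in degrees $\le0$, and $q\varepsilon$ is an isomorphism. Hence $\mathrm{real}|_{\mathcal A}\cong\gamma$. ∎

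**Remark.** About $(\mathcal P,\mathcal F)$ we used only that it is a hereditary cotorsion pair, that $\mathcal P\subset\mathcal W$, and that $\mathcal P$ contains a generator. If $\mathcal A$ has enough projectives, we may use the pair $(\mathrm{Proj},\mathcal A)$ instead. In that case the Theorem holds for every abelian model structure, hereditary or not.

## 3. The functor is Becker's

Becker words Theorem C in terms of particular derived functors. We use his model structures here only to define the functors being compared with ours. Assume, as he does, that $\mathcal M$ is cofibrantly generated.

Write $\mathrm{dw}\,\mathcal X$ for the complexes with terms in $\mathcal X$. For a cotorsion pair $(\mathcal X,\mathcal Y)$, put $\mathrm{dg}\,\mathcal X={}^\perp\widetilde{\mathcal Y}$ and $\mathrm{dg}\,\mathcal Y=\widetilde{\mathcal X}^\perp$, with orthogonals taken for $\mathrm{Ext}^1$ in $\mathrm{Ch}(\mathcal A)$. The relevant model structures are the following.

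| | cofibrant objects | fibrant objects |
|---|---|---|
| $\mathcal M_1$ | $\mathrm{dg}\,\mathcal P$ | $\mathrm{dg}\,\mathcal F$ |
| $\mathcal M_2$ | $\mathrm{dg}\,\mathcal C\cap\mathrm{dw}\,\mathcal P$ | $\mathrm{dg}\,\mathcal F$ |
| $\mathcal M_3$ | $\widetilde{\mathcal C}\cap\mathrm{dw}\,\mathcal P$ | $\mathrm{dg}\,\mathcal F$ |
| $\mathcal N_1$ | $\mathrm{dg}\,\mathcal C$ | $\mathrm{dg}\,\mathcal J$ |
| $\mathcal N_2$ | $\mathrm{dg}\,\mathcal C$ | $\mathrm{dg}\,\mathcal F\cap\mathrm{dw}\,\mathcal J$ |
| $\mathcal N_3$ | $\mathrm{dg}\,\mathcal C$ | $\widetilde{\mathcal F}\cap\mathrm{dw}\,\mathcal J$ |

The weak equivalences of $\mathcal M_1$ and $\mathcal N_1$ are the quasi-isomorphisms. The functor of Theorem C and its dual are

$$B_\ell\colon\ D(\mathcal A)=\mathrm{Ho}\,\mathcal M_1\xrightarrow{\mathbf L\mathrm{id}}\mathrm{Ho}\,\mathcal M_2\xrightarrow{\mathbf R\mathrm{id}}\mathrm{Ho}\,\mathcal M_3\xrightarrow{\mathbf Lq}\mathrm{Ho}\,\mathcal M,$$

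$$B_r\colon\ D(\mathcal A)=\mathrm{Ho}\,\mathcal N_1\xrightarrow{\mathbf R\mathrm{id}}\mathrm{Ho}\,\mathcal N_2\xrightarrow{\mathbf L\mathrm{id}}\mathrm{Ho}\,\mathcal N_3\xrightarrow{\mathbf RZ^0}\mathrm{Ho}\,\mathcal M.$$

**Proposition 3.** *There are natural isomorphisms $B_\ell\cong\mathrm{real}\cong B_r$.*

*Proof.* **Step 1: orthogonality.** If $\mathrm{Ext}^1(X^n,Y^n)=0$ for all $n$, then extensions split degreewise, and $\mathrm{Ext}^1_{\rm Ch}(X,Y)=H^1\mathrm{Hom}^\bullet(X,Y)$. Hence $\mathsf R\subset{}^\perp\widetilde{\mathcal F}$, and every shift of $iX$ is right orthogonal to all acyclic complexes.

Also $\mathrm{Ext}^1_{\rm Ch}(T,K)=0$ for $T\in\widetilde{\mathcal X}$ and $K\in\widetilde{\mathcal Y}$, whenever $(\mathcal X,\mathcal Y)$ is a cotorsion pair. Indeed, $\mathrm{Hom}^\bullet(-,K)$ is exact on $0\to ZT\to T\to ZT[1]\to0$. It sends the outer terms to acyclic complexes, since they have zero differential and terms in $\mathcal X$.

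**Step 2: for $E\in K_{\rm ac}(\mathcal W)$, the canonical maps $\mathbf Lq(E)\to\gamma qE$ and $\gamma Z^0E\to\mathbf RZ^0(E)$ are invertible.** We use the usual horseshoe argument. Choose epimorphisms $C_n\to Z^nE$ with $C_n\in\mathcal C$ and kernel in $\mathcal J$. Since $\mathrm{Ext}^2(\mathcal C,\mathcal J)=0$, the map
$$\mathrm{Ext}^1(C_{n+1},C_n)\to\mathrm{Ext}^1(C_{n+1},Z^nE)$$
is onto. So there is an extension $0\to C_n\to T^n\to C_{n+1}\to0$ mapping onto $0\to Z^nE\to E^n\to Z^{n+1}E\to0$ by the chosen maps at both ends. Splicing gives an exact sequence
$$0\to K\to T\to E\to0,\qquad T\in\widetilde{\mathcal C},\quad K\in\widetilde{\mathcal J}.$$

The terms of $T$ lie in $\mathcal C\cap\mathcal W$, so $T$ is $\mathcal M_3$-cofibrant. By Step 1, $K$ is trivially fibrant in $\mathcal M_3$. Thus $T\to E$ is a cofibrant replacement. The epimorphism $qT\to qE$ has kernel $qK\in\mathcal J$, so it is a weak equivalence. This proves the first assertion. The second is dual, using $(\mathcal P,\mathcal F)$.

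**Step 3: comparison.** The right Quillen identity $\mathcal M_2\to\mathcal M_3$ preserves all weak equivalences, since the two structures have the same trivial cofibrations. Dually, so does the left Quillen identity $\mathcal N_2\to\mathcal N_3$.

Let $P\in\mathsf R$. By Step 1, $P$ is $\mathcal M_1$-cofibrant and $iP$ is $\mathcal N_1$-fibrant. Therefore
$$B_\ell(P)\cong\mathbf Lq(P),\qquad B_r(P)\cong\mathbf RZ^0(iP).$$

Consider the cone sequence

$$0\to iP\to (aP)[1]\to P[1]\to0.\tag{2}$$

By Step 1, $aP\to P$ is a trivial fibration in $\mathcal M_3$, and $iP\to(aP)[1]$ is a trivial cofibration in $\mathcal N_3$. Together with Step 2, this gives

$$\mathbf Lq(P)\cong\mathbf Lq(aP)\cong\gamma q(aP)\cong\gamma Z^0\big((aP)[1]\big)\cong\mathbf RZ^0\big((aP)[1]\big)\cong\mathbf RZ^0(iP).$$

The third term is $\mathrm{real}(P)$.

A chain map $f\colon P\to P'$ extends up to homotopy to a map $iP\to iP'$. These two maps and the homotopy give a morphism of the sequences (2), whose middle component represents $(af)[1]$. So the isomorphisms above commute with chain maps. They then also commute with inverses of quasi-isomorphisms, and hence are natural on $\mathsf R/\mathsf R_{\rm ac}\simeq D(\mathcal A)$. ∎

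The isomorphism $B_\ell\cong B_r$ is a concrete form of the relation between the two gluing functors of a recollement in [BBD, §1.4].

## 4. The recollement

Let $\mathcal M$ again be any hereditary abelian model structure on $\mathcal A$. By (S1) and thickness of $\mathcal W$, the kernel of $c$ on $K_{\rm ac}(\mathcal W)$ is $\widetilde{\mathcal W}$. Put

$$\mathsf S=K_{\rm ac}(\mathcal W)/\widetilde{\mathcal W}\ \subset\ D(\mathcal W)=K(\mathcal W)/\widetilde{\mathcal W}.$$

Thus $D(\mathcal W)$ is the derived category of the exact category $\mathcal W$.

**Proposition 4.** *The functor $c$ induces a triangle equivalence $\bar c\colon\mathsf S\to\mathrm{Ho}(\mathcal M)$, and*
$$\mathsf S\longrightarrow D(\mathcal W)\longrightarrow D(\mathcal A)$$
*is part of a recollement. Let $\sigma\colon D(\mathcal A)\to\mathsf S$ be its left stabilization functor, that is, the left adjoint of the second arrow followed by the right adjoint of the first. Then $\bar c\,\sigma\cong\mathrm{real}$.*

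*Proof.* **The recollement.** Lemma 2(a) and (S3), applied to $K(\mathcal W)$, give $D(\mathcal W)/\mathsf S\simeq D(\mathcal A)$. Every $X\in D(\mathcal W)$ lies in distinguished triangles

$$aX\to X\to iX\to,\qquad pX\to X\to\operatorname{cone}(\pi)\to,$$

with $aX$ and $\operatorname{cone}(\pi)$ in $\mathsf S$. It suffices to show that $\mathrm{Hom}(\mathsf S,iX)=0$ and $\mathrm{Hom}(\mathsf R,\mathsf S)=0$ in $D(\mathcal W)$.

The first vanishing holds because $iX$ is K-injective, so morphisms into it are unchanged by the localization.

For the second, a morphism from $P\in\mathsf R$ to $E\in\mathsf S$ is a fraction $P\xrightarrow{u}E'\leftarrow E$ with $E'$ acyclic. Put $Y=\operatorname{cone}(u)[-1]$. The composite $s\colon pY\to Y\to P$ is a quasi-isomorphism, and $us=0$ in $K(\mathcal W)$. So $u$ factors through $\operatorname{cone}(s)$, which lies in $\widetilde{\mathcal W}$ by Lemma 2(b). The fraction is therefore zero.

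This proves the recollement. It also shows that $\sigma P\cong aP$ naturally for $P\in\mathsf R$, so $\bar c\,\sigma\cong\mathrm{real}$.

**The equivalence.** The triangulated functor $\bar c$ has zero kernel, so it reflects isomorphisms. By the Theorem, $\bar c\,\sigma|_{\mathcal A}\cong\gamma$. Hence $\sigma|_{\mathcal A}$ inverts weak equivalences and induces $\tau\colon\mathrm{Ho}(\mathcal M)\to\mathsf S$ with $\bar c\,\tau\cong\mathrm{id}$.

We check that $\tau$ is essentially surjective. Let $E\in\mathsf S$ and $A=qE$. Then $E$ is the splice $[L\,|\,J]$ of the left resolution $L=(\cdots\to E^{-1}\to E^0)$ and the right resolution $J=(E^1\to E^2\to\cdots)$ of $A$. Map $J$ to an injective resolution $I$ of $A$, extending $1_A$. The maps

$$E=[L\,|\,J]\longleftarrow[pL\,|\,J]\longrightarrow[pL\,|\,I]\cong a\,pL$$

induce isomorphisms on $q$, so they are invertible in $\mathsf S$. Thus $E\cong a\,pL\cong\sigma A=\tau\gamma A$.

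It follows that $\bar c$ is full and essentially surjective. Finally, suppose $\bar cf=0$, and let $g$ follow $f$ in a distinguished triangle. Then $\bar cg$ has a left inverse, which by fullness is $\bar cr$ for some $r$. So $rg$ is invertible, and $gf=0$ forces $f=0$. Hence $\bar c$ is faithful. ∎
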